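\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Tz}{\mathbb{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ve}{\varepsilon}
\newcommand{\St}{\operatorname{St}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Tensor powers and the UCT for twisted groupoid C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, direct proof of the theorem of Barlak and Li that the reduced
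C*-algebra of a twisted \'etale Hausdorff locally compact second countable
groupoid satisfies the UCT whenever it is nuclear. Earlier proofs rest on Tu's
groupoid version of the Higson--Kasparov theorem. Ours uses neither that result
nor equivariant $KK$-theory. From tensor powers of a bounded operator of index
one, we construct a factorization of the identity, in $E$-theory, through an
inductive limit of subhomogeneous C*-algebras.
\end{abstract}

\maketitle

\section{Introduction}

The universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}
holds for a separable C*-algebra $A$ if there is the natural exact sequence
\[
0\to \Ext(K_*(A),K_{*-1}(B))\to KK_*(A,B)\to \Hom(K_*(A),K_*(B))\to 0
\]
for all separable $B$. The nuclear C*-algebras with this property form the
bootstrap class $\cN$. This class contains all separable type I C*-algebras and
is closed under countable inductive limits.

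Extending work of Higson and Kasparov on groups \cite{HK}, Tu showed that the
C*-algebras of amenable groupoids belong to $\cN$ \cite{Tu}. Barlak and Li
brought twists into the picture with the following result
\cite[Theorem~1.1]{BL}, of which we give a new proof.

\begin{theorem}\label{main}
Let $G$ be a second countable, locally compact, Hausdorff, \'etale groupoid and
let $\Sigma$ be a twist over $G$ such that $C^*_r(G,\Sigma)$ is nuclear. Then
$C^*_r(G,\Sigma)$ satisfies the UCT.
\end{theorem}

Its best known consequence comes from Renault's description of Cartan pairs
\cite{R}.

\begin{corollary}[{\cite[Corollary~1.2]{BL}}]\label{cartan}
Every separable nuclear C*-algebra with a Cartan subalgebra satisfies the UCT.
\end{corollary}

Barlak and Li obtain amenability of $G$ from \cite{Ta}, remove the twist by the
stabilization theorem of \cite{EW}, and then apply Tu's machinery. The latter
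involves a proper affine action on a field of Hilbert spaces, the C*-algebra of
that field, Dirac and dual Dirac elements in groupoid equivariant $KK$-theory
whose product is one, descent, and an analysis of proper crossed products.
Kwa\'sniewski, Li and Skalski extended this argument to groupoids with the
Haagerup property \cite{KLS}. B\"onicke and Proietti derived the UCT from the
strong Baum--Connes conjecture \cite{BP}, which for amenable groupoids is again
supplied by Tu. One can also shorten the reduction to Tu's theorem by viewing
the twisted algebra as a direct summand of $C^*(\Sigma)$, compare \cite{BaH}.
Every proof we know of leaves the main difficulty inside \cite{Tu}.

The proof below needs none of this machinery. Besides textbook facts about
C*-algebras and the class $\cN$, it uses only the formal properties of
non-equivariant $E$-theory listed in Section~\ref{prelim}. All operators are
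bounded, and neither the twist nor the isotropy needs separate treatment.

Here is the idea. To a vector $v$ we attach an odd self-adjoint operator $q(v)$
of index one, and we form the normalized sum $Q(v)$ of $n$ anticommuting copies
of it. Then $Q(v)$ is Lipschitz in $v$, uniformly in $n$. Almost invariant
vectors therefore give operators which almost commute with $A=C^*_r(G,\Sigma)$.
On the other hand, the anticommutators of the $Q(v)$ are averages over $n$
tensor factors, so they become central as $n\to\infty$. In the limit we are
left with Clifford relations, and $Q(v)$ and $Q(v')$ cannot both be small if $v$
and $v'$ are orthogonal unit vectors. Cutting $A$ down by functions of these
operators supported near zero thus produces subhomogeneous algebras. The
homotopy which scales $Q$ to zero shows that $A$ is a retract, in $E$-theory, of
their inductive limit.

The overall strategy, factoring the identity through a limit of type I algebras
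built from Clifford variables, is that of \cite{HKT,HK,Tu}; see also \cite{Yu}.
Our $Q(v)$ takes the place of their Bott--Dirac operator. Anticommuting copies
are made by the Jordan--Wigner transformation, and the asymptotic centrality of
averages is familiar from mean field theory \cite{RW}. Lemma~\ref{amenable} is
known \cite{Ta} and is reproved for completeness. What we believe to be new is
the operator $Q(v)$ and the resulting argument in Sections~\ref{operators}
and~\ref{uct}. It makes essential use of amenability, and we do not recover the
results of \cite{Tu,KLS} for the Haagerup property.

Section~\ref{prelim} fixes notation and extracts almost invariant vectors from
nuclearity. The operators $Q(v)$ are constructed in Section~\ref{operators}.
Section~\ref{uct} contains the proofs of Theorem~\ref{main} and
Corollary~\ref{cartan}.

\section{Preliminaries}\label{prelim}

Let $G$ be as in Theorem~\ref{main}, with unit space $X$, range and source maps
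$r,s$, and fibres $G_x=s^{-1}(x)$. Let
$\Tz\times X\rightarrowtail\Sigma\twoheadrightarrow G$ be a twist, and write
$\dot\sigma$ for the image of $\sigma\in\Sigma$ in $G$. As in \cite[\S4]{R},
$C_c(G,\Sigma)$ is the $*$-algebra of all $a\in C_c(\Sigma)$ with
$a(z\sigma)=\bar z a(\sigma)$ for $z\in\Tz$. We regard $|a|$ as a function on
$G$, and the support of $a$ as a subset of $G$. Choose arbitrary lifts
$\tilde g\in\Sigma$ of the elements $g\in G$. The regular representations give
an embedding
\[
A:=C^*_r(G,\Sigma)\subseteq\prod_{x\in X}B(\ell^2(G_x)),
\]
in which $a\in C_c(G,\Sigma)$ has matrix entries $a(\tilde g\tilde h^{-1})$,
for $g,h\in G_x$. In particular $\sup|a|\le\norm a$, and $f\in C_0(X)$ acts by
multiplication with $f\circ r$. Inner products are linear in the second
variable.

For compact $K\subseteq G$, let $N_K$ be the largest cardinality of the
intersection of $K$ with a fibre of $r$ or $s$. It is finite, because finitely
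many bisections cover $K$. Suppose that $T=(T_{g,h})_{g,h\in G_x}$ is a matrix
of operators which is \emph{supported in $K$}, that is, $T_{g,h}=0$ unless
$gh^{-1}\in K$. Each row and column has at most $N_K$ non-zero entries, so
\begin{equation}\label{schur}
\norm T\le N_K\sup_{g,h}\norm{T_{g,h}}.
\end{equation}

For real-valued $\xi\in C_c(G)$ and $g\in G_x$, define $\xi_g\in\ell^2(G_x)$ by
$\xi_g(k)=\xi(kg^{-1})$. With the untwisted convolution of $C_c(G)$ we have
\begin{equation}\label{coefficient}
\ip{\xi_g}{\eta_h}=(\xi^* *\eta)(gh^{-1})\qquad(g,h\in G_x).
\end{equation}

The next lemma is Takeishi's result that nuclearity implies amenability
\cite[Theorem~5.4]{Ta}. The argument is the usual one, compare
\cite[Theorem~5.6.18]{BO}.

\begin{lemma}\label{amenable}
Assume that $X$ is compact and $A$ is nuclear. There are non-negative functions
$\xi^1,\xi^2,\ldots\in C_c(G)$ such that $\norm{\xi^m_g}=1$ for all $m$ and $g$,
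and such that for each compact $K\subseteq G$,
\begin{equation}\label{invariant}
\lim_{m\to\infty}\ \sup\{\norm{\xi^m_g-\xi^m_h}: gh^{-1}\in K\}=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a compact set $K\supseteq X$ and $0<\delta<1$. Choose a finite set
$\mathcal F\ni1$ of contractions in $C_c(G,\Sigma)$ such that at each point of
$K$, some $a\in\mathcal F$ has $|a|=1$. Bump functions supported in bisections
will do, by \eqref{schur}. Nuclearity gives completely positive maps
$A\to M_n\to A$ whose composition $\Theta$ satisfies
$\norm{\Theta(a)-a}<\delta$ for $a\in\mathcal F$. Apply Stinespring's theorem to
the first map, and write the Choi matrix of the second in the form $b^*b$. This
gives
\[
\Theta(a)=\sum_{i,j}\ip{v_i}{\pi(a)v_j}\,b_i^*b_j
\]
for a unital representation $\pi$, finitely many vectors $v_i$, and elements
$b_i\in A$. After a small perturbation, $b_i\in C_c(G,\Sigma)$.

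Put $\zeta(\sigma)=\sum_i b_i(\sigma)v_i$ and
$\eta(\dot\sigma)=\norm{\zeta(\sigma)}$, so that $\eta\in C_c(G)$. Then
\[
\Theta(a)(\sigma)=\sum_{h\in G_{s(\sigma)}}
\ip{\zeta(\tilde h\sigma^{-1})}{\pi(a)\zeta(\tilde h)}.
\]
Thus $k=\eta^**\eta$ satisfies $|\Theta(a)|\le\norm a\,k$ on $G$ and
$\Theta(1)=k$ on $X$. It follows that $k>1-\delta$ on $K$ and $k<1+\delta$ on
$X$. For $\xi(g)=\eta(g)k(s(g))^{-1/2}$ we get
\[
(\xi^**\xi)(g)=k(g)\,k(r(g))^{-1/2}k(s(g))^{-1/2}.
\]
This equals $1$ on $X$ and is at least $(1-\delta)/(1+\delta)$ on $K$. By
\eqref{coefficient}, all $\xi_g$ are unit vectors, and
$\norm{\xi_g-\xi_h}^2\le4\delta$ if $gh^{-1}\in K$. Now let $K$ exhaust $G$ and
let $\delta\to0$.
\end{proof}

We turn to the $E$-theory of Connes and Higson \cite{CH}, in the formulation of
\cite{GHT}. For a C*-algebra $B$, let
\[
\fA B=C_b([1,\infty),B)/C_0([1,\infty),B),\qquad
SB=C_0(I,B),\quad I=(-\tfrac13,\tfrac13).
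\]
We identify $B$ with the constant functions in $\fA B$. Products in $E$-theory
are written as compositions. The following standard facts, for separable
C*-algebras $A,B,C$, are all that we need.

\begin{enumerate}
\item[(E1)] A $*$-homomorphism $\varphi\colon SA\to\fA^n(SB)$, $n\ge0$, has a
class $[\varphi]\in E(A,B)$, which is unchanged if $\varphi$ is regarded as a
map into $\fA^{n+1}(SB)$. The two endpoint evaluations of a $*$-homomorphism
$SA\to\fA^n(C([0,1],SB))$ have the same class. For
$\varphi\colon SA\to\fA(SB)$ and $\psi\colon SB\to\fA(SC)$, we have
$[\psi]\circ[\varphi]=[\fA(\psi)\circ\varphi]$. See
\cite[Chapters~2 and~6]{GHT}.
\item[(E2)] $E$-theory is split exact, the class of a sum of orthogonal
$*$-homomorphisms is the sum of their classes, and the inclusion of a full
corner is invertible. See \cite[\S25]{Bla}.
\item[(E3)] If $A=\varinjlim A_n$, then $E(A,B)\to\varprojlim E(A_n,B)$ is
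surjective. This is part of the Milnor sequence \cite[Proposition~7.2]{GHT}.
\item[(E4)] The canonical functor from $KK$ to $E$ gives an isomorphism
$KK(A,B)\cong E(A,B)$ if $A$ is nuclear \cite[Theorem~25.6.3]{Bla}.
\end{enumerate}

\section{Almost central operators on infinite tensor products}\label{operators}

For $x\in X$, set
\[
H_x=\ell^2(G_x)\oplus\Cz,\qquad W_x=\Cz\oplus H_x\oplus H_x .
\]
The spare copy of $\Cz$ in $H_x$ will only be used in
Proposition~\ref{split}. We grade $W_x$ by $\ve=\diag(1,1,-1)$, and we let $p$
be the projection onto the span of $\Omega=(1,0,0)$. For $v\in\ell^2(G_x)$,
define an odd self-adjoint operator on $W_x$ by
\begin{equation}\label{q}
q(v)(\mu,\eta,\zeta)=(\ip v\zeta,\ \zeta,\ \mu v+\eta).
\end{equation}
Note that $q(0)^2=1-p$ and $\norm{q(v)-q(v')}=\norm{v-v'}$.

Let $V_x=\bigotimes_{i\ge1}(W_x,\Omega)$ be the infinite tensor product along
$\Omega$. For $y\in B(W_x)$, write $y^{[i]}$ for $y$ acting in the $i$-th
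factor. For $i\ge0$, let $\tau_i$ be the symmetry which acts as $1$ in the first
$i$ factors and as $\ve$ in all the others. Put $\tau=\tau_0$.

For $t\ge1$, let $w_i(t)\ge0$ be such that $t\,w_i(t)^2$ is the length of
$[i-1,i]\cap[0,t]$. These weights are continuous in $t$, vanish for $i\ge t+1$,
and satisfy $\sum_i w_i(t)^2=1$ and $w_i(t)\le t^{-1/2}$. Define
\[
Q_t(v)=\sum_{i\ge1}w_i(t)\,q(v)^{[i]}\tau_i\in B(V_x).
\]
This operator is self-adjoint, anticommutes with $\tau$, and is affine in $v$.
We write $\{y,z\}=yz+zy$.

\begin{lemma}\label{estimates}
Let $v,v',v''$ be in the unit ball of $\ell^2(G_x)$, and let $t\ge1$.
\begin{enumerate}
\item[(i)] $\norm{Q_t(v)}\le2$ and $\norm{Q_t(v)-Q_t(v')}\le\norm{v-v'}$.
\item[(ii)] $\norm{\,[\{Q_t(v),Q_t(v')\},Q_t(v'')]\,}\le32\,t^{-1/2}$.
\item[(iii)] If $v\perp v'$ and $\norm v^2+\norm{v'}^2\ge1$, then
$Q_t(v)^2+Q_t(v')^2\ge\frac13$.
\end{enumerate}
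\end{lemma}

\begin{proof}
For odd $y\in B(W_x)$, put $\Lambda(y)=\sum_i w_i(t)y^{[i]}\tau_i$. If $y,z$ are
odd and $i\ne j$, then $y^{[i]}\tau_i$ anticommutes with $z^{[j]}\tau_j$. Hence
\begin{equation}\label{average}
\{\Lambda(y),\Lambda(z)\}=\sum_i w_i(t)^2\{y,z\}^{[i]}.
\end{equation}
Taking $y=z$ self-adjoint gives $\norm{\Lambda(y)}\le\norm y$, and (i) follows.

An even operator in the $i$-th factor commutes with $y^{[j]}\tau_j$ for
$j\ne i$. So the commutator in (ii) equals
\[
\sum_i w_i(t)^3\,[\{q(v),q(v')\},q(v'')]^{[i]}\tau_i ,
\]
which has norm at most $4\cdot2^3\,t^{-1/2}$.

For (iii), by \eqref{average} it is enough to show that
$q(v)^2+q(v')^2\ge\frac13$. Let $\omega=(\mu,\eta,\zeta)\in W_x$ and
$c=\norm{\mu(v+v')+\eta}$. Since $v\perp v'$,
\[
\norm{q(v)\omega}^2+\norm{q(v')\omega}^2
\ge\norm{\mu v+\eta}^2+\norm{\mu v'+\eta}^2+2\norm\zeta^2
=c^2+\norm\eta^2+2\norm\zeta^2 .
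\]
As $\norm{v+v'}\ge1$, we have $|\mu|\le c+\norm\eta$. Therefore
$\norm\omega^2\le2c^2+3\norm\eta^2+\norm\zeta^2$, which proves the claim.
\end{proof}

\section{The UCT for nuclear twisted groupoid C*-algebras}\label{uct}

Until the proof of Theorem~\ref{main}, we assume that $X$ is compact and $A$ is
nuclear. Take $\xi^1,\xi^2,\ldots$ from Lemma~\ref{amenable}, put $\xi^0=0$,
and define $\xi^u$ for real $u\ge1$ by linear interpolation between consecutive
integers. Then \eqref{invariant} holds as $u\to\infty$. Since the $\xi^m$ are
non-negative,
\begin{equation}\label{norms}
\tfrac12\le\norm{\xi^u_g}^2\le1\qquad(u\ge1,\ g\in G).
\end{equation}

We work in the C*-algebra $\prod_{x\in X}B(\ell^2(G_x)\otimes V_x)$, whose
elements we view as matrices indexed by pairs $g,h\in G_x$. It contains $A$,
acting on $\ell^2(G_x)$, the symmetries $\tau_i$, acting on $V_x$, and the
diagonal matrices
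\[
q_{i,m}=\diag_g\big(q(\xi^m_g)^{[i]}\big)\qquad(i\ge1,\ m\ge0).
\]
Define separable C*-algebras
\[
D_n=C^*\big(A,\ \tau_0,\ldots,\tau_n,\ q_{i,m}:1\le i\le n,\ m\ge0\big),
\qquad D=\overline{\textstyle\bigcup_n D_n}.
\]
The algebra $D_0=A\otimes C^*(\tau)$ has a $*$-homomorphism
$\chi\colon D_0\to A$ with $\chi|_A=\mathrm{id}$ and $\chi(\tau)=1$.

For $u,t\ge1$, the diagonal matrix
\[
Q_{u,t}=\diag_g\big(Q_t(\xi^u_g)\big)
\]
belongs to $D$. It is norm continuous in $t$. By Lemma~\ref{estimates}(i), it
has norm at most $2$ and is Lipschitz in $u$, uniformly in $t$. For
$a\in C_c(G,\Sigma)$, the commutator $[Q_{u,t},a]$ has entries
$a(\tilde g\tilde h^{-1})(Q_t(\xi^u_g)-Q_t(\xi^u_h))$. So \eqref{schur},
\eqref{invariant} and Lemma~\ref{estimates}(i) give
\begin{equation}\label{central}
\lim_{u\to\infty}\ \sup_{t\ge1}\norm{[Q_{u,t},a]}=0\qquad(a\in A).
\end{equation}

We first show that nothing is lost in passing from $D_0$ to $D$.

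\begin{proposition}\label{split}
The inclusion $\iota\colon D_0\to D$ has a left inverse $\rho\in E(D,D_0)$.
\end{proposition}

\begin{proof}
It suffices to find a left inverse for each inclusion
$\iota_n\colon D_n\to D_{n+1}$. Their compositions then form an element of
$\varprojlim E(D_n,D_0)$, which lifts to the desired $\rho$ by (E3).

Identify $V_x$ with $V_x\otimes W_x$ by moving the $(n+1)$-st factor to the
end. Then $\tau_i$ becomes $\tau_i\otimes\ve$ for $i\le n$, and $\tau_{n+1}$
becomes $\tau_n\otimes1$. Each of the other generators $y$ of $D_n$ becomes
$y\otimes1$. Thus $D_{n+1}$ is generated by
\[
D_n\otimes1,\qquad 1\otimes\ve,\qquad
q_{n+1,m}=\diag_g\big(1\otimes q(\xi^m_g)\big)\quad(m\ge0).
\]
Let $J$ be the ideal of $D_{n+1}$ generated by
$e=1\otimes p=1-q_{n+1,0}^2$. The operators $(1-p)\ve$ and $q(0)$ generate the
copy of $M_2$ which acts on $H_x\oplus H_x=\Cz^2\otimes H_x$ through the first
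factor. Put $C=D_n\otimes M_2\subseteq D_{n+1}$. Since $\ve p=p$, checking on
generators shows that $\iota_n$ is the orthogonal sum of
$j\colon y\mapsto y\otimes p\in J$ and a $*$-homomorphism into $C$.

The difference $c=q_{n+1,m}-q_{n+1,0}$ satisfies $c=ec+ce$, so it lies in $J$.
Hence $D_{n+1}=J+C$. Let $P$ be the projection of $W_x$ onto the two spare
copies of $\Cz$ in $H_x\oplus H_x$. Then $1\otimes P$ commutes with $D_{n+1}$
and annihilates $e$, so it annihilates $J$. But multiplication by $1\otimes P$
is injective on $C$. Thus $J\cap C=0$, and $0\to J\to D_{n+1}\to C\to0$ is split
exact. By (E2), there is $\rho'\in E(D_{n+1},J)$ which restricts to the identity
on $J$ and to zero on $C$, and it satisfies $\rho'\circ[\iota_n]=[j]$.

It remains to prove that $eD_{n+1}e=D_n\otimes p$. For then $j$ is an
isomorphism onto a full corner of $J$, and $[j]^{-1}\circ\rho'$ is a left
inverse of $[\iota_n]$.

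The inclusion $\supseteq$ is clear. For the converse, consider a word $w$ in the
diagonal generators of $D_{n+1}$ and in elements $a_1,\ldots,a_l$ of
$C_c(G,\Sigma)$, occurring in this order, with $a_i$ supported in a compact
bisection $K_i$. Such words span a dense subspace of $D_{n+1}$. The word $w$ is
supported in the compact bisection $K=K_1\cdots K_l$, where $K=X$ if $l=0$.
Each $\gamma\in K$ factors uniquely and continuously as
$\gamma_1\cdots\gamma_l$ with $\gamma_i\in K_i$. So if $gh^{-1}=\gamma\in K$,
the matrix product computing $w_{g,h}$ has a single term, which passes through
the indices $g_i=\gamma_{i+1}\cdots\gamma_l h$, $0\le i\le l$. Consequently
\[
w_{g,h}=w'_{g,h}\otimes w''_{g,h},
\]
where $w'\in D_n$ is the product of the letters from $D_n\otimes1$, and
$w''_{g,h}$ is a product of operators $\ve$ and $q(\xi^m_{g_i})$, in a pattern
depending only on $w$. By \eqref{q}, $\ip\Omega{w''_{g,h}\Omega}$ is a fixed
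polynomial in the inner products $\ip{\xi^m_{g_i}}{\xi^{m'}_{g_{i'}}}$. By
\eqref{coefficient}, it is therefore a continuous function of $\gamma\in K$
alone. As $r$ is injective on $K$, Tietze's theorem lets us write this function
as $f(r(\gamma))=f(r(g))$ with $f\in C(X)\subseteq A$. Hence
$ewe=fw'\otimes p\in D_n\otimes p$.
\end{proof}

Next we let $t$ tend to infinity. Write $Q_u\in\fA D$ for the class of
$t\mapsto Q_{u,t}$. For integers $m\ge1$, let $R_m\subseteq\fA D$ be the
C*-algebra generated by the elements
\begin{equation}\label{generators}
f(Q_u+\theta\tau)\,a\,f'(Q_{u'}+\theta'\tau),
\end{equation}
where $a\in C_c(G,\Sigma)$, $u,u'\in[1,m]$, $\theta,\theta'\in I$ and
$f,f'\in C_0(I)$. Functions in $C_0(I)$ are always extended by zero to the real
line. Put $R=\overline{\bigcup_m R_m}$. This algebra is separable, as it lies in
$C^*(A,\tau,Q_1,Q_2,\ldots)$.

\begin{proposition}\label{subhomogeneous}
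Each $R_m$ is subhomogeneous. In particular, $R\in\cN$.
\end{proposition}

\begin{proof}
Let $K$ be the union of the supports of $\xi^1,\ldots,\xi^m$, and put
$L=K^{-1}K$ and $N=N_L$. For $u\in[1,m]$, the vector $\xi^u_g$ is supported in
$Kg$. Thus
\begin{equation}\label{orthogonal}
\xi^u_g\perp\xi^{u'}_h\qquad\text{if }u,u'\in[1,m],\ g,h\in G_x
\text{ and }g\notin Lh.
\end{equation}
Let $d=N^22^{mN+1}+1$. We will show that the standard polynomial
\[
\St(y_1,\ldots,y_d)=\sum_{\beta\in\mathfrak S_d}
\operatorname{sgn}(\beta)\,y_{\beta(1)}\cdots y_{\beta(d)}
\]
vanishes on $R_m$. This suffices, by a classical argument (compare
\cite[\S3.6]{Dix}). Indeed, $\St$ is separately weakly continuous, so it then
vanishes on $B(\mathcal H)$ for each irreducible representation of $R_m$ on a
Hilbert space $\mathcal H$. Since matrix units satisfy
$\St(e_{1,2},\ldots,e_{d,d+1})=e_{1,d+1}$, we get $\dim\mathcal H\le d$.

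By multilinearity, we may take each $y_i$ to be a product of elements
\eqref{generators}. Replacing every $Q_u$ by $Q_{u,t}$ lifts
$\St(y_1,\ldots,y_d)$ to a function $t\mapsto Y(t)\in D$. Suppose that $Y(t)$
does not tend to zero.

\emph{Reduction to matrices of a fixed size.} Each $Y(t)$ is a linear
combination of words of a fixed length, whose letters are diagonal matrices and
members of a fixed finite set $\mathcal F\subseteq C_c(G,\Sigma)$. So there is a
compact set $M\supseteq X$, independent of $t$, such that for all $h\in G_x$,
applying the letters of one of these words successively to $\delta_h\otimes V_x$
never leads out of $\ell^2(Mh)\otimes V_x$. In particular, $Y(t)$ is supported
in $M$, and its $h$-th column does not change if every letter is compressed to
$\ell^2(Mh)\otimes V_x$. By \eqref{schur}, there are $t_k\to\infty$ and
$h_k\in G_{x_k}$ such that the $h_k$-th column of $Y(t_k)$ has norm bounded away
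from zero. We have $|Mh_k|\le N_M$. Passing to a subsequence, we arrange that
\begin{itemize}
\item $Mh_k=\{g_{k,1},\ldots,g_{k,\nu}\}$ has a constant cardinality $\nu$;
\item for all $i,j$, whether $g_{k,i}\in Lg_{k,j}$ does not depend on $k$;
\item the compressions of each $a\in\mathcal F$ to $\ell^2(Mh_k)$ converge in
$M_\nu(\Cz)$.
\end{itemize}
In $\prod_kB(V_{x_k})/\bigoplus_kB(V_{x_k})$, let $T_{u,j}$ be the class of
$(Q_{t_k}(\xi^u_{g_{k,j}}))_k$. Let $\mathcal C$ be the C*-algebra generated by
$\tau$ and the $T_{u,j}$, for $u\in[1,m]$ and $1\le j\le\nu$. The compressed
letters define elements of $M_\nu(\mathcal C)$. Each $a\in\mathcal F$ becomes a
scalar matrix, and $f(Q_{u,t}+\theta\tau)$ becomes
$\diag_j f(T_{u,j}+\theta\tau)$. Write $\bar y_i\in M_\nu(\mathcal C)$ for the
resulting products. By the choice of $t_k$ and $h_k$, we have
$\St(\bar y_1,\ldots,\bar y_d)\ne0$. This remains true in some irreducible
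representation of $\mathcal C$, which we apply from now on without changing
notation.

\emph{Counting dimensions.} The symmetry $\tau$ anticommutes with all
$T_{u,j}$. Together with Lemma~\ref{estimates}(ii), this shows that the
anticommutator of any two generators of $\mathcal C$ is central, and hence now a
scalar. Call an index $j$ \emph{active} if the scalar $T_{u,j}^2$ is less than
$\frac19$ for some $u\in[1,m]$. If $j$ is not active, then
$(T_{u,j}+\theta\tau)^2=T_{u,j}^2+\theta^2\ge\frac19$, so
$f(T_{u,j}+\theta\tau)=0$ for all $f\in C_0(I)$, $u$ and $\theta$. If $i$ and
$j$ are both active, then $T_{u,i}^2+T_{u',j}^2<\frac13$ for some $u,u'$. By
\eqref{norms}, \eqref{orthogonal} and Lemma~\ref{estimates}(iii), this forces
$g_{k,i}\in Lg_{k,j}$. Hence there are at most $N$ active indices.

Let $\mathcal E$ be the algebra generated by $\tau$ and the $T_{u,j}$ with $j$
active. As $Q_t$ is affine, it is enough to use integers $u$, so $\mathcal E$
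has at most $mN+1$ generators. Their anticommutators are scalars, whence
$\dim\mathcal E\le2^{mN+1}$. Every element \eqref{generators} occurring in the
$y_i$ has become a matrix over $\mathcal E$ which vanishes outside the active
rows and columns. These matrices form an algebra of dimension less than $d$,
and it contains $\bar y_1,\ldots,\bar y_d$. Since $\St$ is multilinear and
alternating, $\St(\bar y_1,\ldots,\bar y_d)=0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{factorization}
There are $\alpha\in E(A,R)$ and $\beta\in E(R,A)$ with $\beta\circ\alpha=1_A$.
\end{proposition}

\begin{proof}
For $f\in C_0(I)$ and $a\in A$, consider the elements
\begin{equation}\label{homotopy}
f(\lambda Q_{u,t}+\theta\tau)\,a\in D\qquad
(u,t\ge1,\ \lambda\in[0,1],\ \theta\in I).
\end{equation}
Since $(\lambda Q_{u,t}+\theta\tau)^2\ge\theta^2$, they tend to zero uniformly
as $|\theta|\to\frac13$. As functions of $(\lambda,\theta)$, they thus belong to
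$C([0,1],SD)$. These functions are bounded, continuous in $t$, and continuous in
$u$ uniformly in $t$. Moreover, $\tau$ commutes with $A$. So \eqref{central} and
polynomial approximation of $f$ show that
$[f(\lambda Q_{u,t}+\theta\tau),a]\to0$ as $u\to\infty$, uniformly in
$t,\lambda,\theta$. Therefore \eqref{homotopy} defines a $*$-homomorphism
\[
\Phi\colon SA=C_0(I)\otimes A\to\fA^2\big(C([0,1],SD)\big),
\]
where $t$ is the inner and $u$ the outer asymptotic parameter.

At $\lambda=0$ we obtain $S\iota\circ\kappa$, where $\kappa\colon SA\to SD_0$ is
the $*$-homomorphism given by $\kappa(f\otimes a)(\theta)=f(\theta\tau)a$. Note
that $S\chi\circ\kappa=\mathrm{id}_{SA}$.

To describe the other endpoint, define a $*$-homomorphism
$\varphi\colon SA\to\fA(S(\fA D))$ by letting $\varphi(f\otimes a)$ be the class
of
\[
u\mapsto\big(\theta\mapsto f(Q_u+\theta\tau)\,a\big).
\]
Write $f=f_1f_2$ with $f_1,f_2\in C_0(I)$. By \eqref{central}, this class is
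also represented by
\[
u\mapsto\big(\theta\mapsto f_1(Q_u+\theta\tau)\,a\,f_2(Q_u+\theta\tau)\big).
\]
So $\varphi$ takes values in the subalgebra $\fA(SR)$. Let
$\psi\colon SR\to\fA(SD)$ be the restriction of the canonical map
$S(\fA D)\to\fA(SD)$. The evaluation of $\Phi$ at $\lambda=1$ is then
$\fA(\psi)\circ\varphi$.

By (E1), $[\psi]\circ[\varphi]=[\iota]\circ[\kappa]$ in $E(A,D)$. With $\rho$
from Proposition~\ref{split}, put $\alpha=[\varphi]$ and
$\beta=[\chi]\circ\rho\circ[\psi]$. Then
$\beta\circ\alpha=[\chi]\circ[\kappa]=1_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that $X$ is compact. Both $A$ and $R$ are nuclear, so by (E4),
Proposition~\ref{factorization} exhibits $A$ as a retract of $R$ in
$KK$-theory. By Proposition~\ref{subhomogeneous}, $R$ satisfies the UCT, and the
UCT passes to retracts \cite[Corollary~23.10.8]{Bla}.

If $X$ is not compact, adjoin one unit: replace the clopen subsets
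$X\subseteq G$ and $\Tz\times X\subseteq\Sigma$ by $X^+$ and $\Tz\times X^+$,
where $X^+$ is the one-point compactification. This gives a twisted \'etale
Hausdorff locally compact second countable groupoid with compact unit space.
Its reduced C*-algebra is the unitization $A^+$, which is nuclear and hence
satisfies the UCT by the first case. By split exactness, $A$ is a retract of
$A^+$ in $KK$-theory, so $A$ satisfies the UCT as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cartan}]
By \cite[Theorem~5.9]{R}, a separable C*-algebra with a Cartan subalgebra is
isomorphic to $C^*_r(G,\Sigma)$ for a twist $\Sigma$ over a second countable,
locally compact, Hausdorff, \'etale groupoid $G$. Now apply
Theorem~\ref{main}.
\end{proof}

\end{document}
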